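\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\newcommand{\ue}{u^{\eps}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Universality of the semilinear heat equation\\ under homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which evolution laws can be obtained by homogenization from the equation
$u_t=\Delta u+g(x,u)$. We prove that, in any dimension, every fully nonlinear degenerate
parabolic equation $u_t=F(\nabla u,\nabla^2u)$ with $F$ continuous and nonnegative is a limit
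of such equations with smooth periodic $g$. If the medium may translate at constant speed, no
sign condition is needed. For potentials whose oscillations have vanishing amplitude we find a
necessary and sufficient condition: $F$ is a limit if and only if $F(p,X)$ lies between $0$ and
$\tr X+\Lambda$, where $\Lambda$ is the mean force. We also show that the subcritical long time
rescalings of one smooth medium with zero mean always converge to the heat equation. The same
holds for Lipschitz media independent of $x$, which answers a question of Cesaroni, Dirr and
Novaga.
\end{abstract}

\tableofcontents

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases} u_t=\Delta u+g(x,u) & \text{in }\R^n\times(0,+\infty)\\
u(x,0)=u_0(x) & \text{in }\R^n,\end{cases}
\end{equation}
which describes an elastic interface, the graph of $u$, crossing a heterogeneous medium $g$.
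When $g$ runs through a sequence of finer and finer media, one looks for an effective law
\begin{equation}\label{eff}
\begin{cases} u_t=F(\nabla u,\nabla^2u) & \text{in }\R^n\times(0,+\infty)\\
u(x,0)=u_0(x) & \text{in }\R^n.\end{cases}
\end{equation}
The known examples are varied. Jerrard \cite{j} obtained quasilinear equations and the level
set mean curvature flow. Cesaroni, Dirr and Novaga \cite{cdn} obtained Hamilton--Jacobi
equations, and also an operator which is discontinuous in the gradient. Our purpose is to
determine which laws \eqref{eff} are possible.

Equation \eqref{eq} preserves order, so we consider operators $F(p,X)$ which are nondecreasing
in $X$, and we take them continuous. It is also a gradient flow: if $g=\Lambda+\partial_uW$
with $\Lambda$ constant, the energy is $\int\frac12|\nabla u|^2-\Lambda u-W(x,u)$. We call a
sequence of media \emph{weak, with drift} $\Lambda\in[-\infty,+\infty]$, if the potentials $W$
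tend to zero and the constants tend to $\Lambda$; see Section \ref{notation}. The forces
$\partial_uW$ need not be bounded. Our main result, Theorem \ref{main}, says that \eqref{eff}
is the limit of \eqref{eq} along such a sequence \emph{if and only if}
\begin{equation}\label{cond}
\min(0,\tr X+\Lambda)\le F(p,X)\le\max(0,\tr X+\Lambda)\qquad\text{for all }p,X.
\end{equation}
Thus a weak medium can neither accelerate the interface nor reverse its motion, and there is
no other restriction. The media can be chosen smooth and periodic, and one sequence serves for
all Lipschitz initial data.

In the case $\Lambda=0$ the energies converge to the Dirichlet integral. The limits of their
gradient flows nevertheless include
\[
u_t=a(\nabla u)\Delta u,\qquad u_t=\operatorname{sign}(\Delta u)(|\Delta u|-1)_+,\qquad
u_t=\big(\lambda_{\min}(\nabla^2u)\big)_+,
\]
where $a$ is any continuous function with values in $[0,1]$.

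In the case $\Lambda=+\infty$ condition \eqref{cond} is just $F\ge0$. This covers the Gauss
curvature flow of convex graphs, and every equation $u_t=H(\nabla u)$ with $H\ge0$, convex or
not. As a consequence, the closure of the set of effective speeds of periodic media contains
all continuous functions of the slope which do not change sign, and no other continuous
function (Corollary \ref{speeds}).

If media of the form $g(x,u+Ct)$ are admitted, then every equation \eqref{eff} is a limit
(Corollary \ref{moving}). Examples are the mean curvature flow of graphs and all translation
invariant Bellman--Isaacs equations.

In these results the shape of the periodic cell changes along the sequence. For a fixed smooth
cell the outcome is very different. Consider the long time rescaling
\begin{equation}\label{resc}
\ue_t=\Delta\ue+\frac1{\eps^\alpha}\,g\Big(\frac x\eps,\frac{\ue}\eps\Big),\qquad
\ue(x,0)=u_0(x),
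\end{equation}
with $g$ periodic of mean zero. For $g$ independent of $x$, the range $\alpha\ge1$ was treated
in \cite{j} (see also \cite{abm}), and the range $\alpha<1$ is the third open problem in
\cite[Section 6]{cdn}. In Theorem \ref{heat} we prove that for $\alpha<1$ the limit is the heat
equation, both in that setting and for all smooth $g$ depending on $x$.

\smallskip

The construction behind Theorem \ref{main} starts from the discontinuity found in \cite{cdn}. A
positive force $\gamma(u/\eps)$ acts through its arithmetic mean where $\nabla u\neq0$, but it
limits the speed of strict maxima of $u$ to its harmonic mean. If $\gamma$ is constant outside
thin slow layers, the harmonic mean can be prescribed while the arithmetic mean hardly changes.
We bend these layers along a paraboloid. They then impose a speed limit on the interface where
the paraboloid touches it from above, which is one of the inequalities in the definition of a
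viscosity subsolution. We superpose such layers for a dense family of paraboloids. The main
point is to show that crossing families do not slow down the interface more than prescribed.
This is achieved by ordering their thicknesses according to the Laplacians of the paraboloids,
and by a blow-up at the scale $\sqrt\eps$. The necessity of \eqref{cond} follows from a
localized energy identity.

Homogenization of equations depending on $u/\eps$ goes back to \cite{im} in the first order
case. For viscous equations depending also on $x/\eps$, correctors were recently constructed in
a perturbative regime in \cite{jin}. Pinning for \eqref{eq} is studied in \cite{dy}. The fact
that small wiggles of an energy modify the effective kinetics is well known for ordinary
differential equations \cite{acj,dfm}. Describing all possible homogenized limits is a classical
question for energies, and Theorem \ref{main} is in the spirit of the closure theorem of
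\cite{cs} for diffusion functionals. Inverse problems for effective Hamiltonians are considered
in \cite{lty,jty}. The closest result for fronts that we know is due to Ding and Giletti
\cite{dg}. For bistable equations they prescribe speeds of the same sign in finitely many
rational directions, and they conjecture that any continuous speed function may be admissible.
Corollary \ref{speeds} is a density statement of this kind for \eqref{eq}, locally uniform over
all slopes. Finally, Kohn and Serfaty \cite{ks} approximate general equations \eqref{eff} by
two-person games. Here the same role is played by a heat equation with a zero order term.

\smallskip

Section \ref{notation} fixes the terminology. Section \ref{basic} contains the compactness
estimates and the energy argument. The layered media are built and analyzed in Section
\ref{layers}. The main results are proved in Section \ref{conv}, and Section \ref{open} lists
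some questions which remain open.

\section{Notation and preliminary definitions}\label{notation}
A \emph{medium} is a bounded Lipschitz function $g:\R^n\times\R\to\R$. It has \emph{period}
$\ell$ if it is $\ell\Z^{n+1}$-periodic. An \emph{operator} is a continuous function $F(p,X)$ of
a vector and a symmetric matrix which is nondecreasing in $X$.

Initial data are Lipschitz, and we consider solutions such that $u-u_0$ is bounded on bounded
time intervals. Problem \eqref{eq} has a unique solution $S_gu_0$, classical for $t>0$, and
\eqref{eff} has a unique viscosity solution $S_Fu_0$. The comparison principle holds for both
problems \cite{cil,ggis}. The function $S_Fu_0$ depends continuously on $F$ and on $u_0$, for
locally uniform convergence, as long as $\Lip(u_0)$ stays bounded. If $u_0$ is smooth with
bounded Hessian, then
\begin{equation}\label{gen}
S_Fu_0(x,t)=u_0(x)+tF(\nabla u_0(x),\nabla^2u_0(x))+o(t)\qquad\text{as }t\to0.
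\end{equation}
For $L\ge1$ we set
\[
d_L(g,F)=\sup\big\{|S_gu_0-S_Fu_0|(x,t):\ \Lip(u_0)\le L,\ x\in\R^n,\ 0\le t\le L\big\},
\]
and we say that $g_k$ \emph{homogenizes to} $F$ if $d_L(g_k,F)\to0$ for every $L$. We use the
same notation for two operators. By stability and translation invariance, $d_L(F_k,F)\to0$
whenever $F_k\to F$ locally uniformly.

A sequence of media $g_k$ is \emph{weak, with drift} $\Lambda\in[-\infty,+\infty]$, if there are
real numbers $\Lambda_k\to\Lambda$ such that $\|g_k-\Lambda_k\|_*\to0$, where
\[
\|g\|_*=\sup\Big\{\Big|\int_r^sg(x,u)\,du\Big|:\ x\in\R^n,\ |r-s|\le1\Big\}.
\]
For instance, if $\gamma$ is $1$-periodic, the media $\gamma(u/\eps)$ of \cite{cdn} are weak
with drift $\int_0^1\gamma$.

The substitution $u\mapsto-u$ replaces $g$, $F$, $\Lambda$ by
\[
\check g(x,u)=-g(x,-u),\qquad \check F(p,X)=-F(-p,-X),\qquad -\Lambda .
\]
We call it \emph{reflection}. It preserves \eqref{cond}.

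We denote by $\mathcal W$ the class of continuous functions, on an open subset of $\R^{n+1}$,
such that $u_t-\Delta u\in L^\infty_{\rm loc}$. They belong to $W^{2,1}_{q,\rm loc}$ for all
$q<\infty$, and $\nabla u$ is continuous. We use the following standard facts
\cite{lieb,cks,tso}.
\begin{itemize}
\item[(W1)] A locally bounded sequence in $\mathcal W$ with $u_t-\Delta u$ uniformly bounded has
a subsequence which converges locally uniformly, together with its spatial gradients.
\item[(W2)] At almost every $(x_0,t_0)$, a function in $\mathcal W$ has a Taylor expansion of
order two in $x$ and one in $t$, given by its weak derivatives, with error
$o(|x-x_0|^2+|t-t_0|)$.
\item[(W3)] Let $G$ be continuous and nondecreasing in its last argument. If $u\in\mathcal W$
satisfies $u_t\le G(x,u,\nabla u,\nabla^2u)$ almost everywhere, then it does so in the viscosity
sense. The same is true for the opposite inequality.
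\end{itemize}

\section{Basic estimates}\label{basic}
We begin with the oscillation in space.

\begin{lemma}\label{space}
If $g$ has period $\ell$ and $\Lip(u_0)\le L$, then $u=S_gu_0$ satisfies
\[
|u(x,t)-u(y,t)|\le L|x-y|+C_n\big((L+1)\ell+\ell^2\|g\|_\infty\big)\qquad\text{for all }x,y,t.
\]
\end{lemma}
\begin{proof}
Let $\omega(t)=\sup_{x,y}(u(x,t)-u(y,t)-L|x-y|)$. Duhamel's formula gives
$\omega(t)\le2t\|g\|_\infty$. As in \cite{cdn}, periodicity and comparison give
$u(x+z,t)\le u(x,t)+L|z|+\ell$ for $z\in\ell\Z^n$. Hence
\[
\omega(t)\le(1+\sqrt nL)\ell+\sup_{|x-y|\le\sqrt n\ell}\big(u(x,t)-u(y,t)\big).
\]
For $t\ge T>0$, the function $u(\cdot,t-T)$ is within $\omega(t-T)$ of an $L$-Lipschitz
function. So its evolution by the heat equation for a time $T$ has Lipschitz constant at most
$L+C\omega(t-T)/\sqrt T$. Using Duhamel's formula again,
\[
\omega(t)\le(1+2\sqrt nL)\ell+\frac{C\sqrt n\,\ell}{\sqrt T}\,\omega(t-T)+2T\|g\|_\infty .
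\]
We choose $T=4nC^2\ell^2$ and iterate.
\end{proof}

The next proposition says that a rising supersolution of the averaged equation remains a
barrier in any weak medium. No periodicity and no uniform bound on the forces are assumed.

\begin{proposition}\label{barrier}
Let $\Lambda\in\R$ and $\|g_k-\Lambda\|_*\to0$. Let $B$ be a ball and
$\phi(x,t)=P(x)+\lambda t$, with $P$ smooth and $\lambda>\max(0,\Delta P+\Lambda)$ on
$\overline B$. Let $0<T_k\le T$, and let $u_k$ be classical subsolutions of
$u_t=\Delta u+g_k(x,u)$ in $B\times(0,T_k]$, continuous up to the boundary, with $u_k\le\phi$
on the parabolic boundary. Then
\[
\lim_{k\to\infty}\ \sup_{0\le t\le T_k}\int_B(u_k-\phi)_+(x,t)\,dx=0 .
\]
\end{proposition}
\begin{proof}
Fix $\sigma>0$, and choose $K_k$ with
$K_k\sigma\ge\|g_k\|_\infty+\max_{\overline B}|\Delta P|$. Let $v=v_k$ solve
\[
v_t=\Delta v+g_k(x,v)+K_k(P+\sigma-v)_+\qquad\text{in }B\times(0,T],
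\]
with $v=\phi$ on the parabolic boundary. Then $u_k\le v$. Since $P$ is a subsolution, $v\ge P$.
Comparing $v$ with its translates in time, we get $v_t\ge0$.

Set $w=v-\phi$, $\mu=\lambda-\Delta P-\Lambda>0$ and
$W(x,r)=\int_0^r(g_k(x,s)-\Lambda)\,ds$. The set $\{w\ge\sigma\}$ stays away from the
parabolic boundary, and on it
\begin{equation}\label{weq}
w_t+\mu-\Delta w=\partial_rW(x,v).
\end{equation}
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\sigma]$ and to $1$ on
$[2\sigma,+\infty)$, and let $\Theta(r)=\int_0^r\vartheta$. We multiply \eqref{weq} by
$\vartheta(w)v_t=\vartheta(w)(w_t+\lambda)$ and integrate over $B\times(0,\tau)$. The
integrations by parts are legitimate, because $g_k$ is Lipschitz and so
$\nabla v_t\in L^2_{\rm loc}$. First,
\[
\iint\vartheta(w)(w_t+\lambda)(w_t+\mu)\ge\iint(\lambda+\mu)\,\partial_t\Theta(w)
\ge\lambda\int_B\Theta(w(x,\tau))\,dx .
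\]
Second, since $v_t\ge0$,
\[
-\iint\vartheta(w)v_t\,\Delta w=\frac12\int_B\vartheta(w)|\nabla w|^2\Big|_{t=\tau}
+\frac12\iint\vartheta'(w)|\nabla w|^2(v_t+\lambda)\ge0 .
\]
The right-hand side of \eqref{weq} gives
\[
\iint\vartheta(w)\,\partial_t[W(x,v)]=\int_B\vartheta(w)W(x,v)\Big|_{t=\tau}
-\iint\vartheta'(w)w_t\,W(x,v).
\]
We have $|W(x,v)|\le C(1+\Theta(w))\|g_k-\Lambda\|_*$, and $\Theta\le\sigma$ on the support of
$\vartheta'$. Moreover $|w_t|\le w_t+2\lambda$, so that
$\int_0^\tau\vartheta'(w)|w_t|\,dt\le1+2\lambda T\|\vartheta'\|_\infty$. Therefore
\[
\lambda\int_B\Theta(w(x,\tau))\,dx\le
C\|g_k-\Lambda\|_*\Big(1+\int_B\Theta(w(x,\tau))\,dx\Big),
\]
with $C$ independent of $k$ and $\tau$. Hence $\int_B\Theta(w)\to0$ uniformly in $\tau$. Since
$w_+\le\Theta(w)+2\sigma$ and $\sigma$ is arbitrary, the result follows.
\end{proof}

\begin{proposition}\label{compact}
Let $g_k$ be weak with drift $\Lambda$, and let $u_k$ be solutions of \eqref{eq} with $g=g_k$
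and with equi-Lipschitz initial data.
\begin{itemize}
\item[i)] Every locally uniform limit $u$ of $u_k$ satisfies, in the viscosity sense,
\begin{equation}\label{noacc}
\min(0,\Delta u+\Lambda)\le u_t\le\max(0,\Delta u+\Lambda).
\end{equation}
\item[ii)] Assume that $\Lambda$ is finite, that $g_k$ has period $\ell_k\to0$ with
$\ell_k^2\|g_k\|_\infty\to0$, and that $u_k(0,0)$ is bounded. Then a subsequence of $u_k$
converges locally uniformly in $\R^n\times[0,+\infty)$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Proof of i).} By reflection it is enough to prove the second inequality. Let $\Lambda$ be
finite, and suppose that it fails for a test function at $(x_0,t_0)$. We slightly increase its
Hessian and decrease its time derivative. This gives $\phi$ as in Proposition \ref{barrier}
with $u=\phi$ at $(x_0,t_0)$ and $u<\phi$ in the rest of a cylinder
$\overline{B}_r(x_0)\times[t_0-r,t_0]$. For small $\sigma>0$ and large $k$, the proposition
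applies to $\phi-\sigma$. It gives $u\le\phi-\sigma$ in the cylinder, a contradiction.

Only the subsolution property was used. If $\Lambda=-\infty$, we can therefore apply the same
argument with the media $g_k-\Lambda_k+\Lambda'$ and let $\Lambda'\to-\infty$. If
$\Lambda=+\infty$ there is nothing to prove.

\emph{Proof of ii).} By Lemma \ref{space},
\begin{equation}\label{lip}
|u_k(x,t)-u_k(y,t)|\le L|x-y|+\rho_k,\qquad\text{with }L\ge1\text{ and }\rho_k\to0 .
\end{equation}
Fix $\sigma\in(0,1/4)$ and set $P=2\sigma+L^2|x|^2/\sigma$, $\lambda=1+|\Lambda|+\Delta P$ and
$T=\sigma/\lambda$. We claim that, for any sequence $(x_k,t_k)$ and all large $k$,
\[
u_k(x_k,t_k+t)-u_k(x_k,t_k)\le4\sigma\qquad\text{for }0\le t\le T .
\]
As $\|\cdot\|_*$ is translation invariant, we may assume $(x_k,t_k)=(0,0)$ and $u_k(0,0)=0$.
Let $T_k\le T$ be the largest time such that $u_k(0,\cdot)\le4\sigma$ on $[0,T_k]$. By
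\eqref{lip}, for large $k$ we have $u_k\le P$ on the parabolic boundary of $B_1\times(0,T_k]$.
Proposition \ref{barrier} and \eqref{lip} give $u_k(0,\cdot)\le3\sigma+o(1)$ on $[0,T_k]$. So
$T_k=T$, and the claim holds. Reflection gives the corresponding lower bound, and we conclude
by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Slow layers and speed of propagation}\label{layers}
In this section we modify a given medium so that finitely many families of paraboloids impose
prescribed speed limits.

\subsection{Construction of the medium}\label{constr}
We fix the following data:
\begin{itemize}
\item a tolerance $\eta\in(0,1)$, a period $\ell$ with $1/\ell\in\N$, and constants
$0<m\le M$ with $M\ge1$;
\item distinct invertible symmetric matrices $X_1,\dots,X_N$, ordered so that
$\tr X_1\le\dots\le\tr X_N$;
\item Lipschitz functions $G_j:\R^n\to[m,M]$, equal to $M$ outside a ball (the speed limits);
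\item a background medium $f$ of period $\ell$ such that $f_j:=\tr X_j+f$ takes values in
$[m,M]$ for every $j$.
\end{itemize}
To each index $a=(j,z)$, with $1\le j\le N$ and $z\in\ell\Z^n$, we associate
\[
\phi_a(x)=\tfrac12X_j(x-z)\cdot(x-z),\qquad
c_a(x,u)=\min\big(f_j(x,u),\,G_j(\nabla\phi_a(x))\big),
\]
and the bounded set $A_a=\{x:G_j(\nabla\phi_a(x))<M\}$. Let $K\ge1$ be such that every unit
ball meets $A_a$ for at most $K$ indices $a$.

The thicknesses of the layers are defined by induction, starting from $m_0=m$. Given $m_{j-1}$,
we set
\[
\theta_j=\frac{\eta\,m_{j-1}}{KM^2},\qquad E_j=[0,\theta_j]+\Z .
\]
We choose a smooth $1$-periodic function $b_j\ge0$ of mean $1$ which vanishes outside $E_j$,
and we put $m_j=m/(1+\|b_j\|_\infty)$. Then $m_j\le m\theta_j\le m_{j-1}$, and consequently
\begin{equation}\label{thin}
\theta_i\le\frac{\eta}{KM}\quad\text{for all }i,\qquad\qquad
M\theta_i\le\frac{\eta}{KM}\,m_j\quad\text{for }i>j .
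\end{equation}
For $a=(j,z)$ we define $\gamma_a(x,u,s)$ and $\beta_a(x,u,s)$ by
\[
\frac1{\gamma_a}=\frac1{f_j}+b_j(s)\Big(\frac1{c_a}-\frac1{f_j}\Big),\qquad
\beta_a=f_j-\gamma_a .
\]
Thus $m_j\le\gamma_a\le f_j$, and the harmonic mean of $\gamma_a$ in $s$ is $c_a$. Moreover
$0\le\beta_a\le M\one_{A_a}(x)\one_{E_j}(s)$. Finally, for $\ell/\eps\in\N$ we set
\begin{equation}\label{geps}
g_\eps(x,u)=f(x,u)-\max_a\beta_a\Big(x,u,\frac{u-\phi_a(x)}\eps\Big).
\end{equation}
The maximum is locally finite, and $g_\eps$ is a medium of period $\ell$. It satisfies
$f-M\le g_\eps\le f$ and
\begin{equation}\label{union}
f-g_\eps\le M\sum_{a=(j,z)}\one_{A_a}(x)\,\one_{E_j}\Big(\frac{u-\phi_a(x)}\eps\Big),\qquad
\sup_x\int_0^1|f-g_\eps|\,du\le\eta .
\end{equation}
We shall also need the number $\eta'=\eta\,m_N/M\le\eta$, which does not depend on $\eps$.

\subsection{Lower bound on the speed}
We need two simple lemmas. The first says that transversal layers are averaged.

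\begin{lemma}\label{average}
Let $w_k$ be continuous functions on an open subset of $\R^{n+1}$, with continuous spatial
gradients. Assume that $R_k\to+\infty$ and that $\nabla w_k/R_k$ converges locally uniformly to
a nowhere vanishing field. Then $\one_{E_j}(w_k)\rightharpoonup\theta_j$ weakly-$*$ in
$L^\infty$.
\end{lemma}
\begin{proof}
Near any point there is a spatial direction $e$ such that $\partial_ew_k/R_k$ converges
uniformly to a positive continuous function. On each line parallel to $e$, the function $w_k$
increases by $1$ on intervals of length $O(1/R_k)$. On such an interval $\partial_ew_k$ is
constant up to a factor $1+o(1)$, so the set $\{w_k\in E_j\}$ fills a fraction $\theta_j+o(1)$
of it. We conclude by Fubini's theorem.
\end{proof}

The second one concerns the cell problem of \cite{cdn}.

\begin{lemma}\label{wave}
Let $\gamma$ be positive, Lipschitz and $1$-periodic, and let $P\in\R^n$. There exist
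$\bar c\ge(\int_0^11/\gamma)^{-1}$ and a function $\chi$ with $|\chi(\zeta)-\zeta|\le1$ such
that $V=\chi(P\cdot y+\bar c\tau)$ solves $V_\tau=\Delta V+\gamma(V)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.1]{cdn} there exist $\bar c$ and an increasing function $\chi$, with
$\chi(\zeta+1)=\chi(\zeta)+1$, such that $|P|^2\chi''-\bar c\chi'+\gamma(\chi)=0$. We normalize
$\chi(0)=0$. Since $\gamma>0$, the equation shows that $\chi'$ does not vanish. Dividing it by
$\chi'$ and integrating, we get $\bar c=\int_0^1\gamma(\chi)/\chi'$. As
$\int_0^1\chi'/\gamma(\chi)=\int_0^11/\gamma$, the Cauchy--Schwarz inequality gives the bound
on $\bar c$.
\end{proof}

We can now show that the layers do not slow down the interface more than prescribed.

\begin{proposition}\label{lower}
Along a sequence $\eps\to0$, let $\ue\in\mathcal W$ converge to $u$ locally uniformly in
$\R^n\times(0,+\infty)$, and assume that
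\[
g_\eps(x,\ue)\le\ue_t-\Delta\ue\le C\qquad\text{a.e.}
\]
Then $u\in\mathcal W$, and at almost every point one of the following holds:
\begin{itemize}
\item[i)] $u_t\ge\Delta u+f(x,u)-\eta$;
\item[ii)] for some $j$, $\nabla^2u=X_j$ and $u_t\ge G_j(\nabla u)-\eta$.
\end{itemize}
\end{proposition}
\begin{proof}
By (W1), $u\in\mathcal W$ and $\nabla\ue\to\nabla u$ locally uniformly.

\smallskip\noindent{\bf Step 1: reduction to one paraboloid.}
The set where $\nabla u\ne\nabla\phi_a$ for all $a$ is open. On it, Lemma \ref{average} applies
to each phase $(\ue-\phi_a)/\eps$, and i) follows from \eqref{union} and \eqref{thin}.

Now fix $a=(j,z)$. Almost everywhere on $\{\nabla u=\nabla\phi_a\}$ we have $\nabla^2u=X_j$.
For $b\ne a$, the affine maps $\nabla\phi_a$ and $\nabla\phi_b$ are different, so they agree
only on a null set. By (W2), it remains to consider a point $(x_0,t_0)$ at which
$\nabla\phi_b(x_0)\neq\nabla\phi_a(x_0)$ for all $b\ne a$, and
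\begin{equation}\label{taylor}
(u-\phi_a)(x,t)=(u-\phi_a)(x_0,t_0)+\mu(t-t_0)+o(|x-x_0|^2+|t-t_0|),
\end{equation}
where $\mu=u_t(x_0,t_0)$. Let $c$ and $\gamma(s)$ be the values of $c_a$ and
$\gamma_a(\cdot,\cdot,s)$ at $(x_0,u(x_0,t_0))$. By the definition of $c_a$, it suffices to
prove that $\mu\ge c-\eta$. Suppose instead that $\mu<\mu'<c-\eta$.

\smallskip\noindent{\bf Step 2: blow-up.}
By \eqref{taylor} there are radii $r_k\to0$ such that
\[
u-\phi_a-\mu't+\tfrac1k|x-x_0|^2
\]
has a strict minimum over $\overline B_{r_k}(x_0)\times[t_0-r_k,t_0]$ at $(x_0,t_0)$. Choose
$\eps=\eps_k\le r_k^2/k$ so small that the same function, with $\ue$ in place of $u$, has a
minimum point $(x_k,t_k)$ within distance $r_k/2$ of $(x_0,t_0)$. Define
\[
V_k(y,\tau)=\frac1\eps(\ue-\phi_a)(x_k+\sqrt\eps\,y,\ t_k+\eps\tau)-n_k,
\]
where $n_k\in\Z$ is such that $s_k:=V_k(0,0)\in[0,1)$. Let $P_k=-2(x_k-x_0)/(k\sqrt\eps)$ and
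$Z_k=V_k-s_k-P_k\cdot y$. By minimality,
\[
Z_k(y,\tau)\ge\mu'\tau-\tfrac1k|y|^2,\qquad Z_k(0,0)=0,
\]
on cylinders which exhaust $\R^n\times(-\infty,0]$. The functions
$(\partial_\tau-\Delta)Z_k$ are uniformly bounded, and by \eqref{geps}
\begin{equation}\label{blow}
(\partial_\tau-\Delta)Z_k\ge f_j-\max_b\beta_b,
\end{equation}
where the right-hand side is evaluated along $\ue$. The parabolic Harnack inequality, applied
to $Z_k-\mu'\tau+|y|^2/k$, shows that $Z_k$ is locally bounded in $\{\tau<0\}$. By (W1), a
subsequence converges there, together with its gradients, to a function $Z\in\mathcal W$ with
$Z\ge\mu'\tau$.

\smallskip\noindent{\bf Step 3: the limit inequality.}
At most $K$ indices $b$ contribute to \eqref{blow}. For $b\ne a$, the $y$-gradient of the phase
$(\ue-\phi_b)/\eps$, multiplied by $\sqrt\eps$, converges to
$\nabla\phi_a(x_0)-\nabla\phi_b(x_0)\neq0$. So Lemma \ref{average} applies to these phases.
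Passing to a subsequence, we are in one of two cases.

{\bf Case 1: $|P_k|\to+\infty$ and $P_k/|P_k|$ converges.} Then the lemma also applies to the
phase $V_k$. As in Step 1 we obtain
\begin{equation}\label{case1}
Z_\tau-\Delta Z\ge f_j(x_0,u(x_0,t_0))-\eta\ge c-\eta .
\end{equation}

{\bf Case 2: $P_k\to P$ and $s_k\to s$.} Then $V_k\to V=s+P\cdot y+Z$, and $\gamma_a$,
evaluated along $\ue$, converges to $\gamma(V)$ locally uniformly. We write
\[
f_j-\max_b\beta_b\ge\gamma_a-\sum_{b\ne a}(\beta_b-\beta_a)_+ .
\]
The term with $b=(i,z')$ vanishes unless the phase of $b$ lies in $E_i$. If $i\le j$, it is at
most $\gamma_a$, because the ordering of the traces gives $\beta_b\le f_i\le f_j$. If $i>j$, it
is at most $M$. Its weak limits are thus bounded by $\theta_i\gamma(V)$ and by $M\theta_i$,
respectively. By \eqref{thin} and $\gamma\ge m_j$, both bounds are at most
$\eta\gamma(V)/(KM)$. Hence
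\begin{equation}\label{case2}
V_\tau-\Delta V\ge\Big(1-\frac\eta M\Big)\gamma(V).
\end{equation}
The harmonic mean of this nonlinearity is $(1-\eta/M)c\ge c-\eta$.

\smallskip\noindent{\bf Step 4: conclusion.}
At time $-T$ we have $Z\ge-\mu'T$. We apply the comparison principle on $\R^n\times[-T,-1]$,
using a linear function of $\tau$ in case \eqref{case1}, and a translate of the wave of Lemma
\ref{wave} in case \eqref{case2}. In both cases we find $\bar c\ge c-\eta$, independent of $T$,
such that
\[
Z(0,-1)\ge-\mu'T+\bar c\,(T-1)-3 .
\]
Since $\bar c>\mu'$, this is impossible for large $T$.
\end{proof}

\subsection{Upper bound on the speed}
We say that a continuous function $u$ \emph{obeys the speed limits} if the following holds.
Whenever $a=(j,z)$ is an index, $h(t)$ is smooth, and $Q\subset\R^n\times(0,+\infty)$ is a
compact cylinder with
\[
\max_Q(u-\phi_a-h)>\max_{\partial Q}(u-\phi_a-h),
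\]
there is a point $(x,t)\in Q$ such that $h'(t)\le G_j(\nabla\phi_a(x))+\eta$. This property is
preserved by locally uniform limits.

The next proof uses a perturbed test function \cite{e}, with the horizontal corrector and the
phase shift employed in \cite{cdn}.

\begin{proposition}\label{upper}
Along a sequence $\eps\to0$, let $\ue$ be continuous viscosity subsolutions of
\[
u_t=\max\big(0,\Delta u+g_\eps(x,u)\big)+\eta'
\]
which converge locally uniformly to $u$. Then $u$ obeys the speed limits.
\end{proposition}
\begin{proof}
Let $a,h,Q$ be as above and let $\sigma>0$. Choose a smooth function $\tilde\gamma(x,t,s)$,
$1$-periodic in $s$, such that
\[
\gamma_a(x,u(x,t),s)<\tilde\gamma(x,t,s)\le(1+\sigma)\gamma_a(x,u(x,t),s)
\qquad\text{on }Q\times\R .
\]
Its harmonic mean $\tilde c(x,t)$ is at most $(1+\sigma)G_j(\nabla\phi_a(x))$. Define
$\chi(x,t,\zeta)$ by $\tilde c\,\chi_\zeta=\tilde\gamma(x,t,\chi)$ and $\chi(x,t,0)=0$. Then
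$\chi-\zeta$ is smooth and $1$-periodic in $\zeta$, and $\chi_\zeta\ge m_N/((1+\sigma)M)$.

The function
\[
\psi_s(x,t)=\phi_a(x)+\eps\chi\Big(x,t,\frac{h(t)+s}\eps\Big)
\]
differs from $\phi_a+h+s$ by at most $\eps$. By continuity we can choose $s\in\R$ such that
$\max_Q(\ue-\psi_s)=0$. For small $\eps$ the maximum is attained at an interior point. At that
point $(\ue-\phi_a)/\eps=\chi$, so that
\[
\tr X_j+g_\eps(x,\ue)\le\gamma_a(x,\ue,\chi)\le\tilde\gamma(x,t,\chi)=\tilde c\,\chi_\zeta .
\]
Moreover $\partial_t\psi_s=\chi_\zeta h'+O(\eps)$ and $\Delta\psi_s=\tr X_j+O(\eps)$. The
subsolution inequality gives $\chi_\zeta h'\le\tilde c\,\chi_\zeta+\eta'+O(\eps)$, and hence
\[
h'(t)\le(1+\sigma)\big(G_j(\nabla\phi_a(x))+\eta\big)+O(\eps).
\]
We let $\eps\to0$ and then $\sigma\to0$.
\end{proof}

\section{Convergence of solutions}\label{conv}
We now state the main result.

\begin{theorem}\label{main}
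Let $n\ge1$, let $F$ be an operator, and let $\Lambda\in[-\infty,+\infty]$. The following are
equivalent:
\begin{itemize}
\item[i)] some weak sequence of media $g_k$ with drift $\Lambda$ homogenizes to $F$;
\item[ii)] $\min(0,\tr X+\Lambda)\le F(p,X)\le\max(0,\tr X+\Lambda)$ for all $p$ and $X$.
\end{itemize}
When ii) holds, the media can be chosen smooth, of period $\ell_k\to0$ with $1/\ell_k\in\N$,
and such that
\[
\sup_x\int_0^1|g_k(x,u)-\Lambda_k|\,du\to0\qquad\text{for some real numbers }
\Lambda_k\to\Lambda .
\]
In particular, every operator $F\ge0$ is the homogenized limit of smooth periodic media.
\end{theorem}

\begin{proof}[Proof that i) implies ii)]
By reflection it suffices to prove the upper bound, and we may assume $\Lambda<+\infty$. Let
$F^\Lambda(X)=\max(0,\tr X+\Lambda)$. By Proposition \ref{compact} and comparison,
$S_Fu_0\le S_{F^\Lambda}u_0$ for every $u_0$. Then \eqref{gen} gives $F\le F^\Lambda$.
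\end{proof}

The converse is proved in the next two subsections. It is enough to construct Lipschitz media.
Indeed, by Gronwall's lemma, mollifying a given medium changes $d_L$ by an arbitrarily small
amount.

\subsection{Case $\Lambda\in\R$}
Assume ii), and write $F_+=\max(F,0)$ and $F_-=\min(F,0)$.

\smallskip\noindent{\bf Step 1: the media.}
Fix two sequences of distinct invertible symmetric matrices, the first dense in
$\{\tr X+\Lambda>0\}$ and the second dense in $\{\tr X-\Lambda>0\}$. Let $k\ge2$. Denote by
$X_1,\dots,X_k$ and $X'_1,\dots,X'_k$ their first $k$ terms, reordered by increasing trace. Set
\[
M=1+\tr X_k+\Lambda,\qquad M'=M+\tr X'_k-\Lambda,
\]
and choose $\ell_k\le1/(kM')$ with $1/\ell_k\in\N$.

By ii), $0\le F(\cdot,X_j)<M$. So we can choose positive Lipschitz functions $G_j\le M$, equal
to $M$ outside a ball, such that
\begin{equation}\label{Gj}
G_j\ge F(\cdot,X_j)\ \text{ on }\R^n,\qquad G_j\le F(\cdot,X_j)+1/k\ \text{ on }B_k .
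\end{equation}
We apply Section \ref{constr} with these data, with period $\ell_k$, tolerance $\eta=1/k$,
background $f=\Lambda$, and a sufficiently small $m$. We obtain media $g_\eps$, with
$\Lambda-M\le g_\eps\le\Lambda$, and a number $\eta'\le1/k$.

These layers control the upward motion. For the downward motion we apply Section \ref{constr}
a second time, in the reflected picture. We use the matrices $X'_j$, the constant $M'$, and
functions $G'_j$ related to $\check F(\cdot,X'_j)$ as in \eqref{Gj}. The period is again
$\ell_k$, the tolerance is $\eta'$, and the background is $\check g_\eps$. This is admissible,
since
\[
0<\tr X'_j-\Lambda\le\tr X'_j+\check g_\eps\le M' .
\]
Call $\eps'$ the new small parameter, and let $g_{k,\eps,\eps'}$ be the reflection of the
resulting medium. It has period $\ell_k$, and
\begin{equation}\label{final}
g_{k,\eps,\eps'}\ge g_\eps,\qquad|g_{k,\eps,\eps'}-\Lambda|\le M',\qquad
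\sup_x\int_0^1|g_{k,\eps,\eps'}-\Lambda|\,du\le\frac2k .
\end{equation}
By a diagonal argument, it suffices to show that for every $L$
\begin{equation}\label{triple}
\lim_{k\to\infty}\ \limsup_{\eps\to0}\ \limsup_{\eps'\to0}\ d_L(g_{k,\eps,\eps'},F)=0 .
\end{equation}

Suppose that \eqref{triple} fails. Then there is $\sigma>0$ such that, along suitable nested
sequences of the parameters, we find solutions $u=u^{k,\eps,\eps'}$ with $L$-Lipschitz data and
\begin{equation}\label{far}
\max_{[0,1]^n\times[0,L]}\big|u-S_F(u(\cdot,0))\big|\ge\sigma,\qquad u(0,0)\in[0,1].
\end{equation}
Here we have used integer translations in $x$ and $u$. Property \eqref{far} passes to locally
uniform limits. For fixed $k$ the media are uniformly bounded, so by Duhamel's formula the
solutions are locally equicontinuous in $\R^n\times[0,+\infty)$. Along subsequences, we thus
have locally uniformly
\[
u^{k,\eps,\eps'}\to u^{k,\eps}\quad\text{as }\eps'\to0,\qquad\qquad
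u^{k,\eps}\to u^k\quad\text{as }\eps\to0 .
\]

\smallskip\noindent{\bf Step 2: the limit $\eps'\to0$.}
We apply Propositions \ref{lower} and \ref{upper} to $-u^{k,\eps,\eps'}$ and the second system
of layers. Let $v=u^{k,\eps}$. Then $-v$ obeys the speed limits $G'_j$. Moreover
$G'_j\ge\check F(\cdot,X'_j)\ge0$, so the two alternatives of Proposition \ref{lower} give
\begin{equation}\label{inner}
v_t\le\max\big(\Delta v+g_\eps(x,v),\ F_-(\nabla v,\nabla^2v)\big)+\eta' .
\end{equation}
This holds almost everywhere, and by (W3) in the viscosity sense. From \eqref{final} we also
get
\begin{equation}\label{inner2}
g_\eps(x,v)\le v_t-\Delta v\le\Lambda+M'\qquad\text{a.e.}
\end{equation}

\smallskip\noindent{\bf Step 3: the limit $\eps\to0$.}
By \eqref{inner2}, Proposition \ref{lower} applies to $u^{k,\eps}$ and the first system of
layers. By \eqref{inner} and $F_-\le0$, so does Proposition \ref{upper}. We can also pass to
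the limit in \eqref{inner}, using $g_\eps\le\Lambda$. We conclude that $u^k$ obeys the speed
limits $G_j$, that $-u^k$ obeys the speed limits $G'_j$, and that in the viscosity sense
\begin{equation}\label{outer}
\begin{aligned}
u^k_t&\ge\min\big(\Delta u^k+\Lambda,\ F_+(\nabla u^k,\nabla^2u^k)\big)-1/k,\\
u^k_t&\le\max\big(\Delta u^k+\Lambda,\ F_-(\nabla u^k,\nabla^2u^k)\big)+1/k .
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Step 4: the limit $k\to\infty$.}
Each $u^k$ is within $1/k$ of some $u^{k,\eps,\eps'}$ on $B_k\times[0,k]$. By \eqref{final} and
the choice of $\ell_k$, Proposition \ref{compact} ii) applies to these solutions. So a
subsequence of $u^k$ converges locally uniformly to a function $u$, which satisfies
\eqref{far}. By \eqref{noacc}, whose two sides are operators, and by \eqref{lip}, the
comparison principle shows that $u-u(\cdot,0)$ is bounded on bounded time intervals.

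We claim that $u$ is a subsolution of \eqref{eff}. Let a smooth function touch $u$ from above
at $(x_0,t_0)$, with gradient $p$, Hessian $X$ and time derivative $\lambda$.

If $\tr X+\Lambda\le0$, then \eqref{outer} and ii) give
\[
\lambda\le\max\big(\tr X+\Lambda,F_-(p,X)\big)=F(p,X).
\]

If $\tr X+\Lambda>0$, take a matrix $Y>X$ in the first dense sequence. Set $z=x_0-Y^{-1}p$ and
$h(t)=\lambda(t-t_0)+C(t-t_0)^2$. For large $C$, the function
\[
u-\tfrac12Y(x-z)\cdot(x-z)-h
\]
has a strict local maximum at $(x_0,t_0)$. Let $Q$ be a small cylinder centered at this point,
and let $z_k\in\ell_k\Z^n$ converge to $z$. For large $k$, the paraboloid with Hessian $Y$ and
vertex $z_k$ is one of the $\phi_a$. Since $u^k$ obeys the speed limits, \eqref{Gj} gives a
point $(x,t)\in Q$ with
\[
h'(t)\le F\big(Y(x-z_k),Y\big)+2/k .
\]
We let $k\to\infty$, then shrink $Q$, and finally let $Y\to X$. This gives
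$\lambda\le F(p,X)$, and the claim is proved.

The conclusions of Step 3 are symmetric under reflection, so $u$ is also a supersolution. Hence
$u=S_F(u(\cdot,0))$, which contradicts \eqref{far}. This proves \eqref{triple}.\qed

\subsection{Case $\Lambda=\pm\infty$}
By reflection we may assume that $\Lambda=+\infty$, so that ii) means $F\ge0$. The operators
\[
F_k(p,X)=\min\big(F(p,X),\max(0,\tr X+k)\big)
\]
satisfy ii) with drift $k$, and converge to $F$ locally uniformly. By the previous case there
are media $g_k$, of period at most $1/k$, with $d_k(g_k,F_k)\le1/k$ and
$\sup_x\int_0^1|g_k-k|\,du\le1/k$. They homogenize to $F$. The proof of Theorem \ref{main} is
complete.\qed

\smallskip

In a moving medium the sign condition disappears.

\begin{corollary}\label{moving}
For every operator $F$ there are smooth media $g_k$, of period $\ell_k\to0$, with the following
property. For every Lipschitz initial datum, the solutions of
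\[
u_t=\Delta u+g_k(x,u+kt)
\]
converge to the solution of \eqref{eff}, uniformly on $\R^n\times[0,T]$ for every $T$.
\end{corollary}
\begin{proof}
Let $F_k=\max(F,-k)$. Since $F_k+k\ge0$, Theorem \ref{main} gives a smooth medium $\tilde g_k$,
of period at most $1/k$, with $d_k(\tilde g_k,F_k+k)\le1/k$. Take $g_k=\tilde g_k-k$. The
solution is then $S_{\tilde g_k}u_0-kt$, while $S_{F_k+k}u_0-kt=S_{F_k}u_0$. It remains to
recall that $d_L(F_k,F)\to0$.
\end{proof}

We turn to effective speeds. Let $g$ have period $1$, and let $u$ solve \eqref{eq} with
$u_0=p\cdot x$. By comparison, $|u(x+z,t)-u(x,t)-p\cdot z|\le1$ for $z\in\Z^n$. Together with
Lemma \ref{space}, this shows that the oscillation of $u(\cdot,t)-p\cdot x$ is bounded in $t$.
Moreover $1+\sup_x(u(x,t)-p\cdot x)$ is subadditive in $t$. Hence the limit
\[
\bar c_g(p)=\lim_{t\to+\infty}\frac{u(0,t)}t
\]
exists, as is known (see for instance \cite{jin}). It is the effective speed of
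$u_t=\eps\Delta u+g(x/\eps,u/\eps)$ at the slope $p$. We stress that $g$ is allowed to change
sign.

\begin{corollary}\label{speeds}
A continuous function $H:\R^n\to\R$ is a locally uniform limit of effective speeds
$\bar c_{g_k}$ of smooth $\Z^{n+1}$-periodic media if and only if $H\ge0$ everywhere or $H\le0$
everywhere.
\end{corollary}
\begin{proof}
If $H$ does not change sign, let $g_k$ be given by Theorem \ref{main} for $F(p,X)=H(p)$. For
$|p|\le L$, the solution with datum $p\cdot x$ satisfies
$|u(x,1)-p\cdot x-H(p)|\le d_L(g_k,F)$. We iterate this estimate, using comparison and vertical
translations by multiples of $\ell_k$. This gives
$|\bar c_{g_k}(p)-H(p)|\le d_L(g_k,F)+\ell_k$.

Conversely, let $g$ have period $1$ and mean $\Lambda\ge0$, and let $qp\in\Z^n$ for some
positive integer $q$. With $W(x,r)=\int_0^r(g(x,s)-\Lambda)\,ds$, the functional
\[
\int_{[0,q]^n}\tfrac12|\nabla w|^2-W(x,p\cdot x+w)\,dx
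\]
on $q\Z^n$-periodic functions is invariant under $w\mapsto w+1$. It is coercive modulo this
invariance, so it has a minimizer $w$. Then $p\cdot x+w$ is a stationary subsolution of
\eqref{eq}, and $\bar c_g(p)\ge0$. By reflection, $\bar c_g(p)\le0$ if $\Lambda\le0$. Along a
subsequence the means of $g_k$ have the same sign. So $H$ has that sign at all rational $p$,
and therefore everywhere.
\end{proof}

\subsection{Case of a fixed medium, $\alpha<1$}

\begin{theorem}\label{heat}
Let $g$ be $\Z^{n+1}$-periodic with mean zero. Assume that $g$ is either Lipschitz and
independent of $x$, or of class $C^\infty$. Then, for every $\alpha<1$ and every Lipschitz
$u_0$, the solutions of \eqref{resc} converge locally uniformly to the solution of
$u_t=\Delta u$ with initial datum $u_0$.
\end{theorem}

We write $\delta=\eps^{1-\alpha}$ and $\Delta_p=\sum_i(\partial_{y_i}+p_i\partial_\zeta)^2$. We
solve the cell problem only approximately, and only away from a small set of resonant slopes.
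The series below is the Lindstedt series of KAM theory; compare \cite{mo}.

\begin{lemma}\label{corr}
There are functions $w_\eps(y,\zeta,p)$, periodic in $(y,\zeta)$, with
$\|w_\eps\|_{C^2}\to0$, and sets $\mathcal R_\eps\subset\R^n$, such that
\[
\Delta_pw_\eps+\delta\,g(y,\zeta+w_\eps)=o(\eps)\qquad
\text{uniformly in $(y,\zeta)$ and $p\notin\mathcal R_\eps$.}
\]
The set $\mathcal R_\eps$ is a union of $N_\eps$ balls of radius $\rho_\eps$, with
$N_\eps(\rho_\eps+\sqrt\eps)\to0$.
\end{lemma}
\begin{proof}
For $\rho<1$, let $\kappa_\rho$ be a smooth even function on $\R^n$ which vanishes near $0$,
equals $|\xi|^{-2}$ for $|\xi|\ge\rho$, and satisfies $\|\kappa_\rho\|_{C^2}\le C\rho^{-4}$.

{\bf Case 1: $g$ does not depend on $x$.} Let $\Gamma$ be a primitive of $g$, which is
periodic. For small $|\tau|$ there is a smooth function $E(\tau)$, with $E(0)=1$, such that
$\int_0^1(E-2\tau\Gamma)^{-1/2}=1$. Let $U(\cdot,\tau)$ be the inverse of
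$r\mapsto\int_0^r(E-2\tau\Gamma)^{-1/2}$. Then $U$ is of class $C^2$, the difference $U-\zeta$
is periodic in $\zeta$ and vanishes for $\tau=0$, and $U_{\zeta\zeta}+\tau g(U)=0$. We take
$\rho=\delta^{1/5}$, $\mathcal R_\eps=B_\rho(0)$ and
$w_\eps=U(\zeta,\delta\kappa_\rho(p))-\zeta$.

{\bf Case 2: $g$ is smooth.} Fix an integer $J$ with $\delta^J=o(\eps)$. Let
$R=\delta^{-\sigma}$, where $\sigma>0$ will be chosen small, and let $\rho=R^{-n-2}$. Let $g_R$
be the truncation of the Fourier series of $g$ to the frequencies $(\xi,\nu)\in\Z^n\times\Z$ of
norm at most $R$. Then $\|g-g_R\|_\infty=O(\eps)$, and each derivative of $g_R$ is bounded
uniformly in $R$.

Let $\mathcal R_\eps$ be the union of the balls $B_\rho(-\xi/\nu)$ with $\nu\ne0$ and
$|(\xi,\nu)|\le JR$. Then $N_\eps\le CR^{n+1}$. Let $T_p$ be the Fourier multiplier with symbol
$\kappa_\rho(\xi+\nu p)/4\pi^2$. For $p\notin\mathcal R_\eps$, it inverts $-\Delta_p$ on
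trigonometric polynomials of mean zero and degree at most $JR$.

For $1\le j\le J$ we define by induction $v_j=T_pr_j$, where $r_j$ is the coefficient of
$s^{j-1}$ in the Taylor expansion of $g_R(y,\zeta+\sum_{i<j}s^iv_i)$ at $s=0$. Both $r_j$ and
$v_j$ are trigonometric polynomials of degree at most $jR$. Their $C^2$ norms in $(y,\zeta,p)$
are at most $CR^A$, where $A$ depends only on $n$ and $J$.

We claim that $r_j$ has mean zero if $p\notin\mathcal R_\eps$. Since $g_R$ has mean zero, every
smooth periodic $v$ satisfies
\[
\int_{[0,1]^{n+1}}\big(\Delta_pv+s\,g_R(y,\zeta+v)\big)(1+v_\zeta)\,dy\,d\zeta=0 .
\]
Take $v=\sum_{i<j}s^iv_i$. If the claim holds for all $i<j$, the first factor is
$s^jr_j+O(s^{j+1})$, and the claim follows for $j$.

Set $w_\eps=\sum_{j\le J}\delta^jv_j$, and choose $\sigma$ so small that $\delta R^{AJ}\to0$ and
$R^{n+1}\sqrt\eps\to0$. Then $\|w_\eps\|_{C^2}\to0$. For $p\notin\mathcal R_\eps$, Taylor's
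formula gives
$|\Delta_pw_\eps+\delta g_R(y,\zeta+w_\eps)|\le C\delta(\delta R^A)^J=o(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
{\bf Step 1: compactness.} Let $f(y)=\int_0^1g(y,s)\,ds$, and let $\omega$ be a periodic
solution of $-\Delta\omega=f$. The function $\ue-\eps\delta\,\omega(x/\eps)$ solves \eqref{eq},
with equi-Lipschitz data, in the medium
\[
\frac\delta\eps\Big[g\Big(\frac x\eps,\frac u\eps+\delta\omega\Big(\frac x\eps\Big)\Big)
-f\Big(\frac x\eps\Big)\Big].
\]
This medium has period $\eps$ and mean zero in $u$, so its norm $\|\cdot\|_*$ is $O(\delta)$.
By Proposition \ref{compact}, every sequence $\eps\to0$ has a subsequence along which $\ue$
converges, and the limit $u$ satisfies \eqref{noacc} with $\Lambda=0$. By reflection and
uniqueness, it remains to prove that $u$ is a supersolution of the heat equation.

We may use a test function $\psi$ which is the sum of a quadratic polynomial in $x$, with
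Hessian $X$, and of a quadratic polynomial in $t$. We may also assume that $u-\psi$ has a
strict minimum at $(x_0,t_0)$ over a small compact cylinder $Q$ centered there. If $\tr X\le0$,
then $\psi_t(x_0,t_0)\ge\tr X$ by \eqref{noacc}. Otherwise $Xe=\mu e$ for some unit vector $e$
and some $\mu>0$.

\smallskip\noindent{\bf Step 2: a contact point with nonresonant slope.}
We tilt the test function, as in the Alexandrov maximum principle. Let
$\psi_q=\psi+q\,e\cdot x$, and
\[
\psi^\eps_q=\psi_q+s+\eps\,w_\eps\Big(\frac x\eps,\frac{\psi_q+s}\eps,\nabla\psi_q\Big),
\]
where $s=s(q,\eps)$ is chosen so that $\min_Q(\ue-\psi_q^\eps)=0$. Let $(x_q,t_q)$ be a minimum
point. It minimizes $\ue-\psi_q$ up to an error $2\eps\|w_\eps\|_\infty$. Hence there is
$q_0>0$ such that $(x_q,t_q)$ is interior to $Q$ for all $|q|\le q_0$ and all small $\eps$.
Adding the minimality inequalities for $q$ and $q'$, we obtain
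\[
(q-q')\,e\cdot(x_q-x_{q'})\ge-4\eps\|w_\eps\|_\infty .
\]
Let $p_q=\nabla\psi_q(x_q)$. If $q-q'\ge\sqrt\eps$ and $\eps$ is small, it follows that
\[
e\cdot(p_q-p_{q'})=q-q'+\mu\,e\cdot(x_q-x_{q'})\ge\tfrac12\sqrt\eps .
\]
There are at least $q_0/\sqrt\eps$ values $q\in\sqrt\eps\,\Z$ with $|q|\le q_0$. Among them, at
most $N_\eps(1+4\rho_\eps/\sqrt\eps)=o(1/\sqrt\eps)$ have $p_q\in\mathcal R_\eps$. So we can
choose $q$ such that $p_q\notin\mathcal R_\eps$.

\smallskip\noindent{\bf Step 3: conclusion.}
At $(x_q,t_q)$ we have
\[
\partial_t\psi_q^\eps=\psi_t+O(\|w_\eps\|_{C^2}),\qquad
\Delta\psi_q^\eps=\tr X+\frac1\eps\Delta_{p_q}w_\eps+O(\|w_\eps\|_{C^2}).
\]
Since $\psi_q^\eps$ touches $\ue$ from below at this point, \eqref{resc} and Lemma \ref{corr}
give
\[
\psi_t(x_q,t_q)\ge\tr X+\frac1\eps\big(\Delta_{p_q}w_\eps+\delta g(y,\zeta+w_\eps)\big)+o(1)
=\tr X+o(1),
\]
where $y=x_q/\eps$ and $\zeta=(\psi_q+s)/\eps$. We let $\eps\to0$ and then shrink $Q$, and we
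obtain $\psi_t(x_0,t_0)\ge\tr X$.
\end{proof}

\section{Open problems}\label{open}
\begin{enumerate}
\item Condition \eqref{cond} is not necessary for sequences which are not weak. For example,
for $n\ge2$ the quasilinear limits of \cite{j} violate it. We do not know which sign-changing
operators are limits of arbitrary periodic media at rest. In particular, we do not know whether
$u_t=2\Delta u$ is one of them.

\item Corollary \ref{speeds} is a density statement, and its media change sign. It remains to
describe the functions which are exactly effective speeds, and the closure of the speeds of
positive media.

\item Theorem \ref{heat} does not cover Lipschitz media which depend on $x$, nor the critical
exponent $\alpha=1$. Can the rescalings \eqref{resc} of a single rough medium converge, along
subsequences, to the nonlinear equations of Theorem \ref{main}?

\item The construction of Section \ref{layers} has a natural analogue for forced mean curvature
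flow. We expect that every monotone geometric motion with nonnegative normal velocity is a
limit of such flows in periodic media.
\end{enumerate}

\end{document}
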